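\documentclass[aps,amsmath,amssymb,nofootinbib,preprint]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Smooth solitons supported by intensity-dependent dispersion and their stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bright solitons known so far in a medium whose only nonlinearity is the intensity-dependent dispersion $1-b|\psi|^2$ are at rest and have infinite slopes. We show that for $b>0$ the same medium carries a two-parameter family of smooth, chirped, moving solitons, and we find all of them. We prove that a single critical intensity, larger than $1/(2b)$, separates the orbitally stable solitons from the unstable ones. All smooth perturbations that are small in the energy norm are allowed, and the existence of the perturbed wave is not assumed: we prove that a smooth pulse of any size remains smooth as long as the dispersion stays away from zero.
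\end{abstract}

\maketitle

The spectral components of a pulse travel through a dispersive medium at different speeds, so the pulse spreads unless a nonlinearity holds it together. In quantum-well waveguides~\cite{Koser} and in coherently prepared multistate atoms~\cite{Greentree}, the dispersion itself changes with the intensity. Lin, Chang, Kurizki, and Lee~\cite{Lin} asked whether this effect alone can sustain a soliton. Their model for the envelope $\psi(\zeta,\tau)$ is
\be i\psi_\zeta+a(|\psi|^2)\,\psi_{\tau\tau}=0, \label{model}\ee
with the lowest-order dispersion law
\be a(\rho)=1-b\rho,\qquad \rho=|\psi|^2. \label{law}\ee
They obtained standing solitons whose slope diverges where $a=0$.

Ross, Kevrekidis, and Pelinovsky~\cite{RKP} showed that standing solitons require $b>0$ and form a continuous family of singular profiles, which ends at a cusped one. These are Lyapunov stable under perturbations that preserve the length of the region $b\rho>1$, provided that the perturbed evolution exists~\cite{PRK}. Smooth solitons have been obtained by changing the model, either by adding a Kerr term~\cite{KPR,NPW} or by inverting the law (\ref{law}) and passing to dark solitons~\cite{PP}. For the evolution itself, the general theory of quasilinear Schr\"odinger equations gives local solutions for large data~\cite{MMT}, and long-lived or, in defocusing cases, global solutions for small data~\cite{IT}.

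Here we show that the singularities disappear once the soliton is allowed to move. We (I) find all smooth traveling solitons of Eq.~(\ref{model}) for monotone $a$, (II) construct global solutions for large data, (III) prove a criterion for nonlinear stability and instability, and (IV) evaluate it analytically for Eq.~(\ref{law}). To our knowledge, none of these results was previously available for this equation.

We let $a$ be any smooth positive function on $0\le\rho<\rho_*$ with $a(0)=1$. For Eq.~(\ref{law}), $\rho_*=1/b$ if $b>0$ and $\rho_*=\infty$ if $b<0$. Integrals without limits run over all $\tau$. We write $\langle f_1,f_2\rangle=\re\int f_1\bar f_2$, $\|\cdot\|$ for the $L^2$ norm, $H^j$ for the Sobolev spaces, and $M(\psi)=\max_\tau|\psi|$. A \emph{pulse} is a function that lies in every $H^j$ and has $M^2<\rho_*$. In terms of
\[ q(\rho)=\int_0^\rho\frac{d\rho_1}{a(\rho_1)},\qquad
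\mu(\rho)=\frac{q(\rho)}{\rho}=\int_0^1\frac{dt}{a(t\rho)}, \]
the mass, energy, and momentum (cf.~\cite{Lin,KPR}) are
\be Q=\int q,\qquad E=\int|\psi_\tau|^2,\qquad P=\int\mu\,\im(\bar\psi\psi_\tau). \ee
Their gradients are $\nabla Q=2\psi/a$, $\nabla E=-2\psi_{\tau\tau}$, and $\nabla P=-2i\psi_\tau/a$. Each is orthogonal to $\psi_\zeta=ia\psi_{\tau\tau}$, so all three quantities are conserved.

Equation~(\ref{model}) is not Galilean invariant, and moving solitons must be sought separately. For a nonzero pulse $\phi$, the ansatz $\psi=e^{ic\zeta}\phi(\tau-v\zeta)$ gives
\be a(|\phi|^2)\,\phi''=c\phi+iv\phi', \label{ode}\ee
that is, $\nabla S(\phi)=0$ for the action $S=E+cQ-vP$. We multiply Eq.~(\ref{ode}) by $\bar\phi/a$ and take the imaginary part, and then by $\bar\phi'/a$ and take the real part. Integration yields
\be \im(\bar\phi\phi')=vq/2,\qquad |\phi'|^2=cq. \label{first}\ee
Hence $c>0$. Moreover, $\phi$ has no zeros, because $\phi=\phi'=0$ at one point would force $\phi\equiv0$. With $\phi=Xe^{i\theta}$, Eq.~(\ref{ode}) reduces, as in Ref.~\cite{Lin}, to the zero-energy motion of a Newtonian particle, $X''=-V'(X)$. The chirp and the pseudo-potential are now
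\be \theta'=\frac v2\,\mu(X^2),\qquad
V(X)=-\frac{X^2}{2}\,\mu(X^2)\Big[c-\frac{v^2}{4}\,\mu(X^2)\Big]. \label{pot}\ee
At the peak $X=M$ we need $V(M)=0$. Therefore $v\ne0$ and
\be c=\frac{v^2}{4}\,\mu(M^2),\qquad
X'^2=\frac{v^2}{4}X^2\mu(X^2)\,[\mu(M^2)-\mu(X^2)]. \label{turn}\ee

If $a'>0$, as for $b<0$, then $\mu$ decreases and Eq.~(\ref{turn}) would make $X'^2$ negative. If $a'<0$, as for $b>0$, then $\mu'>0$. In this case $V<0$ on $(0,M)$, $V''(0)<0$, and $V'(M)>0$. There is then a unique orbit that leaves the origin, turns at $M$, and returns:
\be |\tau|=\frac{2}{|v|}\int_X^M\frac{dX_1}{X_1\sqrt{\mu(X_1^2)\,[\mu(M^2)-\mu(X_1^2)]}}. \label{profile}\ee
It decays at the rate $\sqrt{c-v^2/4}$, and $\phi$ depends smoothly on $(c,v)$ in every $H^j$ when we fix $\phi(0)=M$. This proves our first result.

\emph{(I) If $a'>0$, no nonzero pulse solves Eq.~(\ref{ode}). If $a'<0$, there is exactly one such pulse, up to phase and translation, for each $v\neq0$ and each $M^2\in(0,\rho_*)$. It is given by Eqs.~(\ref{pot})--(\ref{profile}), and there are no others.}

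For Eq.~(\ref{law}), $\mu=-\ln(1-b\rho)/(b\rho)$ and the profiles are real analytic. Physically, a carrier wave $e^{iv\tau/2}$ turns the term $-b|\psi|^2\psi_{\tau\tau}$ into a Kerr term of strength $bv^2/4$. This is the focusing sign, for which small solitons are expected~\cite{IT}. In the phase diagram $(X,X')$, the $v^2$ term of $V$ acts as a wall that turns the particle back before it reaches the singular line $X=1/\sqrt b$, however small $v$ is. As $v\to0$ at fixed $c$, we have $bM^2\to1$, and $V$ tends to the pseudo-potential of the cusped soliton.

Before discussing stability, we must know that a perturbed soliton continues to exist. In this part $a$ need not be monotone, and $b$ stands for the function $-a'(\rho)$. Local existence is known~\cite{MMT}, but we need to know what controls the lifespan. Consider the parabolic regularization $\psi_\zeta=(i+\nu)a\psi_{\tau\tau}$, $0<\nu\le1$, which is locally solvable by standard theory~\cite{Taylor}. The derivatives $\psi_j=\partial_\tau^j\psi$ obey
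\[ \partial_\zeta\psi_j=(i+\nu)\Big[a^{1-j}(a^j\psi_{j+1})_\tau
+\sum_{l=2}^j\binom jl(\partial_\tau^la)\,\psi_{j+2-l}\Big]. \]
By Moser's inequalities, the sum has $L^2$ norm at most $C_j\|\psi\|_{H^j}$. Here $C_j$ depends only on $\|\psi\|_{H^3}$ and on an upper bound for $M^2$ that is smaller than $\rho_*$. The same quantities bound $|\psi_\zeta|$. Thus $\frac{d}{d\zeta}\int a^{j-1}|\psi_j|^2\le C_j\|\psi\|_{H^j}^2$, uniformly in $\nu$. Letting $\nu\to0$ gives a solution of Eq.~(\ref{model}) that remains a pulse as long as these two bounds persist. It is unique, since two solutions satisfy $\frac{d}{d\zeta}\int|\psi-\tilde\psi|^2/a(|\psi|^2)\le C\|\psi-\tilde\psi\|^2$. Negative $\zeta$ is reached by complex conjugation.

We now show that the bound on $M$ implies the bound in $H^3$ on every finite interval of $\zeta$. The $H^1$ norm is controlled by $Q$ and $E$. To go higher we combine modified energies~\cite{HITW} with an interaction Morawetz functional~\cite{PV}. This combination was used for small data in Ref.~\cite{IT}, and a related pairing of balance laws was used for Schr\"odinger maps in Ref.~\cite{WZ}. Set
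\[ u=\psi_\tau,\quad z=\psi_{\tau\tau},\quad \eta=|u|^2,\quad w=\im(\bar uz),\quad
R=\|\eta_\tau\|,\quad Z=1+\|z\|. \]
The constants below depend only on $E$ and on the bound for $M$. Equation~(\ref{model}) gives
\[ u_\zeta=i(az)_\tau,\qquad a_\zeta=2ab\im(\bar\psi z),\qquad \eta_\zeta=-2(aw)_\tau. \]
We also have
\be \max|u|^3\le\tfrac32\int|u||\eta_\tau|\le CR,\qquad \max|u|^2\le CZ. \label{sup}\ee
The operator $\Lambda f=f_\zeta-i(af_\tau)_\tau$ satisfies $\Lambda u=0$, $\Lambda z=i(a_\tau z)_\tau$, and
\be \Lambda(f_1f_2)=f_1\Lambda f_2+f_2\Lambda f_1-2iaf_{1\tau}f_{2\tau},\qquad
\frac{d}{d\zeta}\int f_1\bar f_2=\int(\bar f_2\Lambda f_1+f_1\overline{\Lambda f_2}). \label{rules}\ee

The natural $H^2$ energy obeys $\frac{d}{d\zeta}\int a|z|^2=2\int ab\im(\bar\psi z)|z|^2$. To cancel this cubic term, let $A=b\bar\psi$ and $\gamma=4ab'+2b^2$. Then
\[ \Lambda A=-2ia(\rho b)'\bar z+O(\eta),\qquad
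\im[(4aA_\tau-2Aa_\tau)u]=\gamma\im(\bar\psi^2u^2). \]
Using Eq.~(\ref{rules}), and integrating the term with $\Lambda z$ by parts, we find
\begin{align*}
\frac{d}{d\zeta}\re\int Au^2\bar z&=\int\big[2ab\im(\bar\psi z)|z|^2+2a(\rho b)'\im(u^2\bar z^2)\\
&\qquad\quad+\gamma\im(\bar\psi^2u^2)|z|^2+O(\eta^2|z|)\big],\\
\frac{d}{d\zeta}\re\int\frac{\gamma}{6a}\bar\psi^2u^3\bar u&=\int\big[\gamma\eta\im(\bar\psi^2z^2)+O(\eta^2|z|+\eta^3)\big].
\end{align*}
The remaining terms quadratic in $z$ combine into multiples of $\eta_\tau$, because
\[ \im(u^2\bar z^2)=\eta_\tau\im(u\bar z),\qquad u^2|z|^2+\eta z^2=uz\,\eta_\tau. \]
Hence ${\cal E}_2=\re\int[a|z|^2-Au^2\bar z-\gamma\bar\psi^2u^3\bar u/(6a)]$ satisfies, by Eq.~(\ref{sup}),
\be \Big|\frac{d{\cal E}_2}{d\zeta}\Big|\le C\int\big(|\eta_\tau||u||z|+\eta^2|z|+\eta^3\big)\le C(1+R^{4/3})Z. \label{E2}\ee
The two corrections in ${\cal E}_2$ are $O(Z^{3/2})$, so ${\cal E}_2+C$ is comparable to $Z^2$ for large $C$.

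To control $R$ we use the balance law
\[ (\sqrt a\,w)_\zeta+2(a^{3/2}|z|^2)_\tau=\tfrac12\sqrt a\,(a\eta_\tau)_{\tau\tau}+b\sqrt a\,w\im(\bar\psi z), \]
which follows from $w_\zeta=\partial_\tau\im(\bar uu_\zeta)-2\im(\bar zu_\zeta)$. Since $(\sqrt a)_{\tau\tau}=-b\re(\bar\psi z)/\sqrt a+O(\eta)$, its right-hand side equals $-b\sqrt a\,\re(\bar\psi\bar uz^2)$, up to a $\tau$-derivative and $O(|u|^3|z|)$. Now let $B=-b\im(\bar\psi u)/(2\sqrt a)$, for which
\[ B_\zeta=-\tfrac12\big[b\sqrt a\,\re(\bar\psi z)\big]_\tau+O(|u||z|),\qquad
B_\tau=-\frac{b\im(\bar\psi z)}{2\sqrt a}+O(\eta). \]
In the same sense, $(B\eta)_\zeta$ equals $+b\sqrt a\,\re(\bar\psi\bar uz^2)$. The sum $N=\sqrt a\,w+B\eta$ therefore obeys $N_\zeta+J_\tau=O(|u|^3|z|)$, with the flux
\[ J=2a^{3/2}|z|^2-\tfrac12\sqrt a\,(a\eta_\tau)_\tau+\tfrac12a(\sqrt a)_\tau\eta_\tau
+\tfrac12b\sqrt a\,\eta\re(\bar\psi z)+2aBw. \]
The functional $I=\int N(\tau)\int_{-\infty}^\tau\eta(\tau_1)\,d\tau_1\,d\tau$ satisfies $|I|\le CZ$ and
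\begin{align*}
\frac{dI}{d\zeta}&=\int\big[J\eta-2awN+O(|u|^3|z|)\big]\\
&=\int\big[a^{3/2}\eta_\tau^2+O(|u|^3|\eta_\tau|+\eta^3+|u|^3|z|)\big].
\end{align*}
In the last step the terms with $B$ cancel, we used $\eta|z|^2-w^2=\eta_\tau^2/4$, and we integrated the second and fourth terms of $J\eta$ by parts. By Eq.~(\ref{sup}) the errors are $O(R^{5/3}+R^{4/3}+R^{2/3}Z)$. Young's inequality then gives
\be R^2\le C\,\frac{dI}{d\zeta}+CZ^{3/2}. \label{Mor}\ee
Let $Z_*$ be the maximum of $Z$ on an interval $[\zeta_0,\zeta_0+L]$ with $L\le1$. Equation~(\ref{Mor}) bounds the integral of $R^2$ over this interval by $CZ_*^{3/2}$. Equation~(\ref{E2}) and H\"older's inequality now give
\[ Z_*\le CZ(\zeta_0)+C\int_{\zeta_0}^{\zeta_0+L}(1+R^{4/3})\,d\zeta\le CZ(\zeta_0)+CL^{1/3}Z_*. \]
The last term can be absorbed for a small $L$ that does not depend on $Z$. By iteration, $Z$ grows at most exponentially.

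For the $H^3$ norm, the constants may also depend on the $H^2$ bound just obtained, so $u$ is bounded. The function $h=u_\zeta=iaz_\tau+O(|z|)$ satisfies $\Lambda h=i(a_\zeta z)_\tau$. We write $\simeq$ for equality up to $C\int(|z_\tau|^2+|z|^4+|z|^2)\le C(1+\|z_\tau\|^2)$. Equation~(\ref{rules}) gives
\begin{align*}
\frac{d}{d\zeta}\|h\|^2&\simeq\int a^2b\,\big[6\im(\bar\psi z)|z_\tau|^2+2\im(\bar\psi\bar zz_\tau^2)\big],\\
\frac{d}{d\zeta}\im\int Auz\bar h&\simeq-2\int a^2b\im(\bar\psi z)|z_\tau|^2,\\
\frac{d}{d\zeta}\re\int aAz^2\bar z&\simeq2\int a^2b\im(\bar\psi\bar zz_\tau^2),
\end{align*}
where the term with $\Lambda h$ in the second line has been integrated by parts. Thus ${\cal E}_3=\|h\|^2+3\im\int Auz\bar h-\re\int aAz^2\bar z$ has $d{\cal E}_3/d\zeta\simeq0$. Since ${\cal E}_3+C$ is comparable to $1+\|z_\tau\|^2$, Gronwall's inequality bounds the $H^3$ norm. Finally, the peak itself is limited by
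\[ \sqrt{EQ}\ge\int\sqrt q\,|\psi_\tau|\ge2\int_0^M\sqrt{q(X^2)}\,dX. \]
We have proved the second result.

\emph{(II) Every pulse generates a unique smooth solution of Eq.~(\ref{model}), which continues as long as $M^2$ stays in a compact subset of $[0,\rho_*)$. In particular, it exists for all $\zeta$ if}
\be \sqrt{EQ}<D_*\equiv2\int_0^{\sqrt{\rho_*}}\sqrt{q(X^2)}\,dX. \label{global}\ee

When $\rho_*=\infty$ we have $D_*=\infty$, so every pulse propagates forever. This covers Eq.~(\ref{law}) with $b<0$. For $b>0$, $D_*$ is exactly the value of $\sqrt{EQ}$ on the cusped soliton, for which $X'^2=cq$.

We turn to stability, and assume from now on that $a'<0$. By reflection we may take $v>0$. A soliton $\phi$ is \emph{stable} if every pulse sufficiently close to it in $H^1$ propagates for all $\zeta$ and stays within any prescribed $H^1$ distance of the orbit $\{e^{i\vartheta}\phi(\cdot-\xi)\}$. It is \emph{unstable} if some pulses that start arbitrarily close to it leave a fixed neighborhood of the orbit. Define
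\be s(M)=\frac{1}{\sqrt{\mu(M^2)}},\quad
D(M)=\int_0^{M^2}\!\!\sqrt{\mu(1-s^2\mu)}\,d\rho,\quad
p(M)=\int_0^{M^2}\!\!\frac{\mu^{3/2}\,d\rho}{\sqrt{\mu(M^2)-\mu}}. \label{sDp}\ee
Then $s'<0$ and $D'=-s'p$. By Eqs.~(\ref{first})--(\ref{turn}), the soliton of height $M$ has $v=2s\sqrt c$, $E=cQ$, and $P=p(M)$.

Our tool is a completion of the square in the manner of Bogomolny~\cite{Bog}, familiar also for black solitons~\cite{BGSS}. We adapt the velocity in it to the peak of the given wave. Let $\psi\in H^1$ attain its peak $M$, with $0<M^2<\rho_*$, at $\tau_0$. For any $c>0$, put $v=2s(M)\sqrt c$ and $\kappa(\rho)=\sqrt{c\mu(1-s^2\mu)}$, which is real for $\rho\le M^2$. Since $\kappa^2+v^2\mu^2/4=c\mu$ and $\int\sgn(\tau-\tau_0)\,\kappa\rho_\tau=-2\sqrt c\,D$, we have
\be E+cQ-vP-2\sqrt c\,D(M)=\int\Big|\psi_\tau-\Big[\frac{iv\mu}{2}-\sgn(\tau-\tau_0)\,\kappa\Big]\psi\Big|^2. \label{square}\ee
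The right-hand side vanishes on the soliton. Thus \emph{a soliton minimizes its action $S$ among all waves with the same peak}. The choice $c=E/Q$ gives
\be \sqrt{EQ}\ \ge\ s(M)\,P+D(M), \label{sharp}\ee
with equality on every soliton.

Suppose first that $\phi$ has height $M_0$ and $p'(M_0)>0$. For $P=p(M_0)$, the right-hand side of Eq.~(\ref{sharp}) has the $M$-derivative $|s'|\,[p(M)-p(M_0)]$, so it has a strict local minimum at $M_0$. For any small $\delta>0$, the conserved quantities of $\phi$ therefore violate Eq.~(\ref{sharp}) at $M=M_0\pm\delta$. So do those of every pulse close enough to $\phi$ in $H^1$. The peak of such a pulse varies continuously, so it is trapped in $(M_0-\delta,M_0+\delta)$. By (II), the pulse propagates forever.

To control the whole profile, take solutions $\psi^{(n)}$ whose initial data tend to $\phi$ in $H^1$, and arbitrary distances $\zeta_n$. Translate and rotate $\psi^{(n)}(\zeta_n)$ into $\chi_n$ with $\chi_n(0)=M(\chi_n)$. We have just shown that $M(\chi_n)\to M_0$. The left-hand side of Eq.~(\ref{square}), evaluated on $\chi_n$ with the value of $c$ that belongs to $\phi$, therefore tends to zero. As $q\ge\rho$, the sequence is bounded in $H^1$. A subsequence converges weakly and locally uniformly to some $\chi\in H^1$ with
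\[ \chi'=[iv\mu/2-\sgn(\tau)\,\kappa]\,\chi,\qquad \chi(0)=M_0. \]
Thus $|\chi|$ consists of the two halves of $X$, possibly separated by a plateau of height $M_0$ and length $\ell$. Fatou's lemma gives $Q(\phi)+\ell q(M_0^2)=Q(\chi)\le Q(\phi)$, so $\ell=0$ and $\chi=\phi$. Applied separately to $\rho$ and $q-\rho$, it also gives $\|\chi_n\|\to\|\phi\|$. Since $E(\chi_n)\to E(\phi)$, the convergence is strong in $H^1$. This proves stability.

Suppose next that $p'(M_0)<0$, so that $\dot p\equiv dp/ds>0$. We use a Lyapunov functional of the type introduced by Grillakis, Shatah, and Strauss~\cite{GSS}. Let $S''$ be the Hessian of $S$ at $\phi$. Differentiating $\nabla S(\phi)=0$ gives $S''\phi_c=-\nabla Q$ and $S''\phi_v=\nabla P$. Along the family, $P=p$ and $Q=(D+sp)/\sqrt c$ with $s=v/(2\sqrt c)$. The matrix of $S''$ on the span of $\phi_c$ and $\phi_v$ is therefore
\[ \begin{pmatrix}-Q_c&-Q_v\\-Q_v&P_v\end{pmatrix}
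=\frac{1}{2c^{3/2}}\begin{pmatrix}D+sp+s^2\dot p&\ -s\dot p\sqrt c\\-s\dot p\sqrt c&c\dot p\end{pmatrix}, \]
which is positive definite.

On the other hand, for waves $\tilde X\exp[\frac{iv}{2}\int_0^\tau\mu(\tilde X^2)]$ with real $\tilde X$ we have $S=\int[\tilde X'^2-2V(\tilde X)]$. The operator $-\partial_\tau^2-V''(X)$ annihilates $X'$, which changes sign, so its quadratic form is negative on some smooth compactly supported function. This gives a direction, lying in every $H^j$, along which $S''$ is negative. Subtracting its $S''$-orthogonal projection onto the span of $\phi_c$ and $\phi_v$, we obtain $Y$ with
\be \langle S''Y,Y\rangle<0,\qquad \langle\nabla Q,Y\rangle=\langle\nabla P,Y\rangle=0. \label{Y}\ee
Since $X$ has a unique maximum, $M(\phi+\lambda Y)=M_0+\lambda\re Y(0)+o(\lambda)$. Here $\re Y(0)\ne0$. Otherwise a factor $1+o(\lambda)$ would restore the peak $M_0$ while leaving $S<S(\phi)$, contrary to Eq.~(\ref{square}). We can thus fix $\lambda_0>0$ such that $\partial_\lambda^2S(\phi+\lambda Y)<0$ for $|\lambda|\le\lambda_0$, and such that the two values $M(\phi\pm\lambda_0Y)$ lie on opposite sides of $M_0$.

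For $\psi$ in a thin $H^1$ tube around the orbit, the implicit function theorem provides $\vartheta$ and $\xi$ such that $\hat\psi=e^{-i\vartheta}\psi(\cdot+\xi)$ is close to $\phi$ and orthogonal to the linearly independent functions $i\phi$ and $\phi'$. Define
\[ {\cal A}(\psi)=\langle W,\hat\psi\rangle,\qquad W=\frac{2iY}{a(X^2)},\qquad
{\cal Y}(\psi)=-\frac i2\,a(|\psi|^2)\,\nabla{\cal A}(\psi). \]
The functional ${\cal A}$ is bounded, and it is invariant under rotations and translations. Its gradient is a combination of rotated and translated copies of $W$, $i\phi$, and $\phi'$, so ${\cal Y}$ is continuous with values in $H^1$. By Eq.~(\ref{Y}), $W$ is orthogonal to $i\phi$ and $\phi'$. Hence $\nabla{\cal A}(\phi)=W$ and ${\cal Y}(\phi)=Y$. Writing Eq.~(\ref{model}) as $\psi_\zeta=-\frac i2a\nabla S+ic\psi-v\psi_\tau$, we get $d{\cal A}/d\zeta=-\langle\nabla S,{\cal Y}\rangle$.

If the tube is thin enough, $S(\psi+\lambda{\cal Y})$ is concave for $|\lambda|\le\lambda_0$, and $M(\psi+\lambda{\cal Y})=M_0$ for some such $\lambda$. For that $\lambda$, Eq.~(\ref{square}) gives
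\[ S(\phi)\le S(\psi+\lambda{\cal Y})\le S(\psi)+\lambda_0\,|d{\cal A}/d\zeta|. \]
The initial pulse $\phi+\delta Y$ has $S<S(\phi)$ for every small $\delta\ne0$. If it stayed in the tube, it would propagate forever by (II), with $|d{\cal A}/d\zeta|$ bounded below by a positive constant. This is impossible because ${\cal A}$ is bounded. We arrive at the third result, which resembles the momentum criterion for dark solitons~\cite{Bar}.

\emph{(III) For any law with $a'<0$, a soliton of height $M$ is stable if $p'(M)>0$ and unstable if $p'(M)<0$, whatever its velocity.}

It remains to find the sign of $p'$ for Eq.~(\ref{law}). By rescaling $\psi$ we set $b=1$. Then $\rho=1-e^{-q}$, and $\mu=q/\rho$ gives
\[ \frac{d\rho}{d\mu}=\frac{1}{\mu^2F(q)},\qquad F(q)=\frac{e^q-1-q}{q^2}=\int_0^1(1-r)e^{qr}dr. \]
Put $\epsilon=\mu-1=e^y$, and let $\epsilon_0=e^{y_0}$ be its value at the peak. As $M$ increases from $0$ to $1$, $y_0$ runs over the real line. Equation~(\ref{sDp}) becomes
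\be p=\int_0^{\epsilon_0}\frac{d\epsilon}{\sqrt\mu\,F\sqrt{\epsilon_0-\epsilon}}
=\int_0^\infty f(y_0-\sigma)K(\sigma)\,d\sigma, \label{conv}\ee
where $f=\sqrt{\epsilon/\mu}\,/F$ and $K=(e^\sigma-1)^{-1/2}$. Since $q>\epsilon$, the factor $1/F$ is bounded and decays exponentially in $\epsilon$. Hence $p\to0$ both as $M\to0$ and as $M\to1$.

We claim that $\ln f=\frac y2-\frac12\ln(1+e^y)-\ln F$ is strictly concave in $y$. The integral form of $F$ shows that $\ln F$ is increasing and convex in $q$. It is therefore enough that $q$ be convex in $y$, or equivalently that $\ln\epsilon$ be concave in $t=q/2$. We have $\epsilon=t+g$ with $g=t\coth t-1$, $g'\ge0$, and $g''=2g/\sinh^2t$. Comparison of Taylor coefficients gives $t\cosh t\le(1+t^2/3)\sinh t$, i.e., $g\le t^2/3$, and also $\sinh^2t\ge t^2+t^4/3$. Consequently,
\[ \epsilon\,\epsilon_{tt}=\frac{2g(t+g)}{\sinh^2t}\le\frac{6t+2t^2}{9+3t^2}
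=1-\frac{(t-3)^2}{9+3t^2}\le1\le\epsilon_t^2, \]
which proves the claim.

Convolution with a log-concave function preserves unimodality~\cite{Ibr}. The strict form that we need follows by differentiating Eq.~(\ref{conv}) and integrating by parts:
\be \frac{1}{f(y_0)}\frac{dp}{dy_0}=\int_0^\infty\Big[1-\frac{f(y_0-\sigma)}{f(y_0)}\Big]\,|K'(\sigma)|\,d\sigma. \label{slope}\ee
By the claim, the right-hand side is strictly decreasing in $y_0$. As $p$ is positive and vanishes at both ends, $p'$ has exactly one zero, where it changes from positive to negative.

Equation~(\ref{slope}) also shows that $p'>0$ whenever $f'(y_0)\ge0$. At $M^2=1/2$ we have $q=\ln2$ and $\epsilon=2\ln2-1$, so that $\epsilon/(2\mu)<0.14$, $dq/dy\le2\epsilon<0.78$, and $F'/F=1/(1-\ln2)-2/\ln2<0.4$. Therefore $(\ln f)'>0.5-0.14-0.4\times0.78>0$ there. Together with (III), this gives our main result.

\emph{(IV) For the law (\ref{law}) with $b>0$, there is a number $\rho_c\in(1/2,1)$, independent of $b$ and $v$, such that the soliton (\ref{profile}) is stable for $bM^2<\rho_c$ and unstable for $\rho_c<bM^2<1$. The threshold is the unique maximum point of the integral $p(M)$ in Eq.~(\ref{sDp}).}

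Saturation can remove the instability. For $a=1/(1+b\rho)$ with $b>0$, which agrees with Eq.~(\ref{law}) to first order, we have $\mu=1+b\rho/2$. Equation~(\ref{profile}) then integrates to
\[ X^2=\frac{4M^2}{2-bM^2+(2+bM^2)\cosh\big(vM\sqrt{b/2}\;\tau\big)}. \]
Here $p=(2/b)\sqrt{\epsilon_0}\int_0^1(1+\epsilon_0r)^{3/2}(1-r)^{-1/2}dr$ with $\epsilon_0=bM^2/2$, so $p'>0$. By (III), these solitons are stable at every intensity.

In conclusion, intensity-dependent dispersion supports bright solitons without any singularity and without a Kerr term, provided that they move. For the lowest-order law they exist at every peak intensity below the zero-dispersion value $1/b$. They are nonlinearly stable over more than half of this range, and they lose stability exactly once, where their momentum is largest. The standing cusped soliton lies at the end of the unstable branch and sets the level (\ref{global}) below which every pulse propagates forever.

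Three questions are not settled here. (a) Our criterion does not decide the single case $bM^2=\rho_c$. (b) We do not know whether a pulse that violates Eq.~(\ref{global}) can reach zero dispersion at a finite distance. Nor do we construct the evolution of data that already touch it, such as the singular solitons of Refs.~\cite{Lin,RKP,PRK}. (c) When a Kerr term is present, a single stability threshold has been conjectured for standing periodic waves on numerical grounds~\cite{NPW}, and the log-concavity argument may be useful there.

\begin{thebibliography}{99}
\bibitem{Koser} A. A. Koser, P. K. Sen, and P. Sen, J. Mod. Opt. \textbf{56}, 1812 (2009).
\bibitem{Greentree} A. D. Greentree \emph{et al.}, Phys. Rev. A \textbf{67}, 023818 (2003).
\bibitem{Lin} C.-Y. Lin, J.-H. Chang, G. Kurizki, and R.-K. Lee, Opt. Lett. \textbf{45}, 1471 (2020); arXiv:2001.01631.
\bibitem{RKP} R. M. Ross, P. G. Kevrekidis, and D. E. Pelinovsky, Quart. Appl. Math. \textbf{79}, 641 (2021); arXiv:2103.11858.
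\bibitem{PRK} D. E. Pelinovsky, R. M. Ross, and P. G. Kevrekidis, J. Phys. A \textbf{54}, 445701 (2021); arXiv:2106.05413.
\bibitem{KPR} P. G. Kevrekidis, D. E. Pelinovsky, and R. M. Ross, IMA J. Appl. Math. \textbf{89}, 989 (2024); arXiv:2408.11192.
\bibitem{NPW} F. Natali, D. E. Pelinovsky, and S. Wang, ``Stability of periodic waves in the model with intensity-dependent dispersion,'' arXiv:2603.28514.
\bibitem{PP} D. E. Pelinovsky and M. Plum, ``Stability of black solitons in optical systems with intensity-dependent dispersion,'' arXiv:2205.10177.
\bibitem{MMT} J. L. Marzuola, J. Metcalfe, and D. Tataru, Arch. Ration. Mech. Anal. \textbf{242}, 1119 (2021).
\bibitem{IT} M. Ifrim and D. Tataru, ``Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow,'' arXiv:2306.00570.
\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III} (Springer, 2011), Chap.~15.
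\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru, and T. K. Wong, Proc. Amer. Math. Soc. \textbf{143}, 3407 (2015).
\bibitem{PV} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 261 (2009).
\bibitem{WZ} S. Wang and Y. Zhou, ``Periodic Schr\"odinger map flow on K\"ahler manifolds,'' arXiv:2302.09969.
\bibitem{Bog} E. B. Bogomolny, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut, and D. Smets, Indiana Univ. Math. J. \textbf{57}, 2611 (2008); arXiv:0804.0746.
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987); \textbf{94}, 308 (1990).
\bibitem{Bar} I. V. Barashenkov, Phys. Rev. Lett. \textbf{77}, 1193 (1996).
\bibitem{Ibr} I. A. Ibragimov, Theory Probab. Appl. \textbf{1}, 255 (1956).
\end{thebibliography}

\end{document}
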